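\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\cV{\mathcal V}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\AG{{\rm AG}}
\def\PG{{\rm PG}}
\def\F{{\mathbb F}}
\def\Tr{{\rm Tr}}

\begin{document}

\title{$(r,s)$-sets from plane cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}%
\footnotetext{\emph{Mathematics Subject Classification (2020):} Primary 51E20; Secondary 51E22; 14G15.}}

\begin{abstract}
Pavese used the Desarguesian ovoid to construct $(r,s)$-sets with about $q^2$ points in $\PG(6,q)$ and $\PG(5,q)$, and a $(3,2)$-set with $\frac{q^6-1}{q-1}$ points in $\PG(13,q)$. We give a short, self-contained proof of his theorem. All the intersection bounds in dimensions five and six follow from one application of B\'ezout's theorem to two plane cubics. The bound in dimension thirteen follows from a product of three linear factors.
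\end{abstract}

\section{Introduction}

Throughout, $q$ is a prime power, and the affine space $\AG(n,q)$ is viewed as the complement of a hyperplane in the projective space $\PG(n,q)$. As in \cite{Pa}, a set $\cX$ of points of $\PG(n,q)$ is an {\em $(r,s)$-set} when
\begin{itemize}
\item[(a)] no subspace of dimension $s$ has more than $r$ points in $\cX$;
\item[(b)] no hyperplane contains $\cX$;
\item[(c)] some $r+2$ points of $\cX$ lie in a subspace of dimension $s+1$.
\end{itemize}
An $(r+1,r)$-set is also said to be {\em $(r+2)$-general}. We call $\cX$ {\em transitive} if it is an orbit of a group of projectivities. Affine sets satisfying (a) are the subspace evasive sets of coding theory and extremal combinatorics; see \cite{DL,ST}.

Elementary counting limits $(n,n-2)$-sets in $\PG(n,q)$ for fixed $n$, $(4,3)$-sets in $\PG(6,q)$ and $(3,2)$-sets in $\PG(5,q)$ to $O(q^2)$ points \cite[Section~2]{Pa}. Pavese showed that this order of magnitude is attained for $n\le 6$. The purpose of this note is a simpler proof of his main result.

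\begin{theorem}[{\cite[Theorem~1.1]{Pa}}]\label{main}
The following sets exist, the first three for $q\ge4$ and the last for every $q$:
\begin{enumerate}
\item[i)] a transitive set of $q^2-q+1$ points of $\AG(6,q)$ which is both a $(4,3)$-set and a $(6,4)$-set;
\item[ii)] a set of $q^2-q$ points of $\AG(5,q)$ which is both a $(3,2)$-set and a $(5,3)$-set;
\item[iii)] a $(3,2)$-set of $q^2-q+2$ points of $\PG(5,q)$;
\item[iv)] a transitive $(3,2)$-set of $\frac{q^6-1}{q-1}$ points of $\PG(13,q)$.
\end{enumerate}
\end{theorem}

The sets we use are those of \cite{Pa}; only the proofs are different. In \cite{Pa} the first set is a hyperplane section of the Desarguesian (partial) ovoid of $\PG(7,q)$. The argument there classifies the twisted cubics of the ovoid, uses a determinantal identity for seven points and the hyperplane intersection numbers from \cite{FKLS}, and passes to a second model of the ovoid through a Grassmannian. Part iii) needs in addition a computation with an elliptic quadric, and part iv) a rank computation in three cases.

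None of these is needed here. We attach a plane cubic to each hyperplane of $\PG(6,q)$. Two such cubics have no common component, and three of their nine intersections are fixed, so at most six remain. This one inequality gives (a) in i), ii) and iii). In iv), property (a) comes from a single explicit linear form. We also verify (b) and (c) by hand in every case, including iv), for which they are not discussed in \cite{Pa}.

Some of the ideas have been used before. B\'ezout's theorem was applied to subspace evasive sets by Dvir and Lovett \cite{DL}. The surface behind our cubics is the del Pezzo surface of degree six and Picard rank one, whose $q^2-q+1$ rational points were used to build codes by Blache et al.\ \cite{B}. They exploit the irreducibility over $\F_q$ of its hyperplane sections, following an idea of Zarzar \cite{Z}. Lemma~\ref{coprime} is an elementary Newton polygon version of that fact, and its substitution $\sigma$ occurs in their description of the automorphisms of the surface. The independence used in iv) is a known property of twisted tensor products; see \cite{GP}. We prove all that we need from these sources. The only result we quote is B\'ezout's theorem, in the following form \cite[Section~5.3]{F}: {\em if two projective plane curves $F$, $G$ over an algebraically closed field have no common component, then
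\[
\sum_P m_P(F)\,m_P(G)\le \deg F\cdot\deg G,
\]
where $m_P$ denotes the multiplicity at the point $P$.}

Section~\ref{pre} introduces the cubics and proves the inequality. Part i) is deduced in Section~\ref{pg6}, and parts ii) and iii) in Section~\ref{pg5}. Part iv) is proved independently in Section~\ref{pg13}.

\section{Preliminary results}\label{pre}

Let $K=\F_{q^6}$, let $\Tr$ be the trace from $K$ to $\F_q$, and let $T$ be the subgroup of $K^*$ of order $q^2-q+1$. Take $\F_q\times K$ as the vector space underlying $\PG(6,q)$, and put
\[
P_t=\langle(1,t)\rangle,\qquad \cX=\{P_t : t\in T\}.
\]
The set $\cX$ lies in $\AG(6,q)$, and the maps $(z_0,z)\mapsto(z_0,tz)$, $t\in T$, permute it transitively. For $t\in T$ we have $t^{q^2}=t^q/t$, so the conjugates $t,t^q,\dots,t^{q^5}$ are, in order, the values at $(x,y)=(t,t^q)$ of
\begin{equation}\label{hex}
x,\quad y,\quad y/x,\quad 1/x,\quad 1/y,\quad x/y.
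\end{equation}

A hyperplane $H$ has an equation $az_0+\Tr(bz)=0$, with $a\in\F_q$ and $b\in K$ not both zero. We attach to it the Laurent polynomial
\[
f=a+bx+b^qy+b^{q^2}\frac yx+b^{q^3}\frac1x+b^{q^4}\frac1y+b^{q^5}\frac xy .
\]
Then $f(t,t^q)=a+\Tr(bt)$ for $t\in T$. Let $m_t(H)$ be the multiplicity of the curve $f=0$ at $(t,t^q)$. Thus $m_t(H)\ge1$ if and only if $P_t\in H$.

We regard $f$ as an element of $R=\overline{\F}_q[x^{\pm1},y^{\pm1}]$. This is a unique factorization domain whose units are the non-zero scalar multiples of monomials.

\begin{lemma}\label{coprime}
The polynomials $f$, $f'$ attached to distinct hyperplanes $H$, $H'$ are coprime in $R$.
\end{lemma}
\begin{proof}
If $b=0$ then $f$ is a unit, so assume $b,b'\ne0$. Let $\sigma$ be the automorphism of $R$ which raises coefficients to the $q$-th power and sends $x$ to $y$ and $y$ to $y/x$. It permutes \eqref{hex} cyclically, so it fixes $f$ and $f'$. Hence, if $h$ is a greatest common divisor of $f$ and $f'$, then $\sigma(h)/h$ is a unit. Every monomial has the form $\sigma(x^iy^j)/x^iy^j=x^{-i-j}y^i$. So, after multiplying $h$ by a monomial, we may assume that $\sigma(h)/h$ is a scalar. Then $\sigma$ permutes the monomials occurring in $h$.

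Suppose that some $x^iy^j\ne1$ occurs in $h$. Applying $\sigma$ and $\sigma^3$, we see that $x^{-j}y^{i+j}$ occurs too, as do the inverses of both. Define the {\em width} of a Laurent polynomial in a variable as its largest exponent minus its smallest. Then $h$ has width at least $2$ in each of $x$ and $y$. Widths add under multiplication, and those of $f$ and $f'$ equal $2$. Therefore $f/h$ and $f'/h$ are units, and $f'=uf$ for a unit $u$. In both $f$ and $f'$ the exponents of each variable range from $-1$ to $1$, so $u$ is a scalar. As $\sigma(u)=u$, we get $u\in\F_q$ and $H=H'$, a contradiction. So $h$ is a constant.
\end{proof}

\begin{prop}\label{six}
Any two distinct hyperplanes $H$, $H'$ satisfy
\[
\sum_{t\in T}m_t(H)\,m_t(H')\le 6.
\]
\end{prop}
\begin{proof}
If $b=0$ or $b'=0$ the sum is zero. Otherwise, homogenizing $xyf$ gives the cubic
\[
aXYZ+bX^2Y+b^qXY^2+b^{q^2}Y^2Z+b^{q^3}YZ^2+b^{q^4}XZ^2+b^{q^5}X^2Z,
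\]
which is not divisible by $X$, $Y$ or $Z$, and similarly for $f'$. By Lemma~\ref{coprime} the two cubics have no common component. Both pass through $(1:0:0)$, $(0:1:0)$ and $(0:0:1)$, and none of these points has the form $(t:t^q:1)$ with $t\in T$. By B\'ezout's theorem the sum is at most $9-3$.
\end{proof}

To make use of the multiplicities, we introduce tangent planes.

\begin{lemma}\label{tangent}
For each $t\in T$ there is a plane $\tau_t$ through $P_t$ such that $m_t(H)\ge2$ for every hyperplane $H$ containing $\tau_t$.
\end{lemma}
\begin{proof}
The $q^2$ distinct solutions of $d^{q^2}=d^q-d$ in $\overline{\F}_q$ form a two-dimensional $\F_q$-space $D$. For $d\in D$ the elements $d,d^q,\dots,d^{q^5}$ are
\[
d,\quad d^q,\quad d^q-d,\quad -d,\quad -d^q,\quad d-d^q,
\]
and $d^{q^6}=d$, so $D\subset K$. These elements are obtained from \eqref{hex} by replacing $x^iy^j$ with $id+jd^q$. Hence, term by term,
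\[
\Tr(btd)=Ad+Bd^q,\qquad\text{where } A=t\,\frac{\partial f}{\partial x}(t,t^q),\quad B=t^q\,\frac{\partial f}{\partial y}(t,t^q).
\]
Let $\tau_t$ be spanned by $(1,t)$ and the vectors $(0,td)$, $d\in D$. If $H\supset\tau_t$, then $f(t,t^q)=0$ and $Ad+Bd^q$ vanishes for $q^2>q$ values of $d$. Thus $A=B=0$, that is, $m_t(H)\ge2$.
\end{proof}

\section{$5$-general sets and $(6,4)$-sets in $\AG(6,q)$}\label{pg6}

In this section and the next, $q\ge4$. We begin with property (a).

\begin{prop}\label{bounds}
At most six points of $\cX$ lie in a $4$-dimensional subspace, and at most four in a solid.
\end{prop}
\begin{proof}
A $4$-dimensional subspace is the intersection of two hyperplanes, so the first claim is immediate from Proposition~\ref{six}.

Suppose that a solid $\Sigma$ contains five points $P_{t_1},\dots,P_{t_5}$. For $i=1,2$ the plane $\tau_{t_i}$ meets $\Sigma$, so some hyperplane $H_i$ contains both. Put $H=H_1$. Let $H'=H_2$ if $H_2\ne H_1$, and otherwise let $H'$ be any other hyperplane through $\Sigma$. In both cases Lemma~\ref{tangent} shows that the sum in Proposition~\ref{six} is at least $2+2+1+1+1=7$, which is impossible.
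\end{proof}

Next we check (b) and (c).

\begin{prop}\label{nondeg}
The set $\cX$ spans $\PG(6,q)$. Some $4$-dimensional subspace contains six of its points, and some hyperplane contains eight.
\end{prop}
\begin{proof}
For any hyperplane, $X^qf(X,X^q)$ is a non-zero polynomial of degree at most $2q<|T|$. So no hyperplane contains $\cX$.

Let $q\ge5$. As $|T|$ is odd, $T\setminus\{1\}$ splits into $(q^2-q)/2>q+2$ pairs $\{t,1/t\}$. The line $P_tP_{1/t}$ meets the plane $\{(0,z):z^{q^3}=-z\}$ in the point $\langle(0,t-1/t)\rangle$. These points are distinct, because no four points of $\cX$ are coplanar. Among more than $q+2$ points of a plane, three are collinear. The three corresponding lines meet a common line, so their six points of $\cX$ lie in a $4$-dimensional subspace.

Let $q=4$, so that $|T|=13$, and write $\F_4=\{0,1,\omega,\omega^2\}$. The product of $g=X^6+\omega X^5+\omega^2X^3+\omega X+1$ with its conjugate over $\F_2$ is $X^{12}+X^{11}+\dots+1$. Hence a root $\zeta$ of $g$ generates $T$. The polynomial
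\[
(X+1)(X+\omega^2)\,g=X^8+\omega X^5+X^4+\omega X^2+\omega^2X+\omega^2
\]
vanishes at $1$ and at $\zeta$. So the six vectors $(1,\zeta^i)$, $i=0,1,2,4,5,8$, are linearly dependent, as required.

Finally, the $q+1$ hyperplanes through a $4$-dimensional subspace with six points of $\cX$ cover the other $q^2-q-5>q+1$ points. One of them therefore contains two more.
\end{proof}

The two propositions together give Theorem~\ref{main} i).

\begin{theorem}\label{th1}
The transitive set $\cX\subset\AG(6,q)$, of size $q^2-q+1$, is a $(4,3)$-set and a $(6,4)$-set.
\end{theorem}

\section{$4$-general sets and $(5,3)$-sets in $\PG(5,q)$}\label{pg5}

Let $\cY$ be the image of $\cX\setminus\{P_1\}$ in the quotient space at $P_1$, which is a $\PG(5,q)$. No three points of $\cX$ are collinear, so $|\cY|=q^2-q$. The next two results are Theorem~\ref{main} ii) and iii).

\begin{theorem}\label{th2}
The set $\cY$ is a $(3,2)$-set and a $(5,3)$-set, and it lies in an $\AG(5,q)$.
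\end{theorem}
\begin{proof}
A $k$-dimensional subspace with $j$ points of $\cY$ corresponds to a $(k+1)$-dimensional subspace through $P_1$ with $j+1$ points of $\cX$. By transitivity, the two subspaces in Proposition~\ref{nondeg} may be taken through $P_1$. So (a), (b) and (c) pass from $\cX$ to $\cY$.

Choose $\theta\in\F_{q^2}^*$ with $\theta^q=-\theta$. By \eqref{hex}, every $t\in T$ satisfies
\[
\Tr(\theta t)=\theta\sum_{k=0}^5(-1)^kt^{q^k}=\theta\,(t-1)(t^{q^2}-1)(t^{q^4}-1).
\]
Thus the hyperplane $\Tr(\theta z)=0$ meets $\cX$ exactly in $P_1$, and its image is a hyperplane of $\PG(5,q)$ missing $\cY$.
\end{proof}

The image of the plane $\tau_1$ in the quotient space is a line. Let $Q$, $Q'$ be two distinct points on it.

\begin{theorem}\label{th3}
The set $\cY\cup\{Q,Q'\}$ is a $(3,2)$-set of $\PG(5,q)$ of size $q^2-q+2$.
\end{theorem}
\begin{proof}
Suppose that $\tau_1$ and three points of $\cX\setminus\{P_1\}$ lie in a $4$-dimensional subspace. For two hyperplanes through this subspace, the sum in Proposition~\ref{six} is at least $4+1+1+1=7$, which is impossible. Hence $Q$, $Q'$ and any three points of $\cY$ are five independent points. In particular $Q,Q'\notin\cY$. As any four points of $\cY$ are also independent, (a) follows. Properties (b) and (c) already hold for $\cY$.
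\end{proof}

\section{$4$-general sets in $\PG(13,q)$}\label{pg13}

Now $q$ is arbitrary. For $x\in K$ write $[ijk]=x^{q^i+q^j+q^k}$. Take $\F_{q^2}\times K\times K$ as the vector space underlying $\PG(13,q)$, and put
\[
v(x)=\big([024],[013],[014]\big),\qquad \cV=\{\langle v(x)\rangle : x\in K^*\}.
\]
Since $v(\lambda x)=\lambda^3v(x)$ for $\lambda\in\F_q$, the point $\langle v(x)\rangle$ depends only on the coset $x\F_q^*$. Coordinatewise multiplication by $v(x')$ sends $v(x)$ to $v(x'x)$, so $\cV$ is transitive. Consider also
\[
w(x)=(x,x^q)\otimes(x^{q^2},x^{q^3})\otimes(x^{q^4},x^{q^5})\in K^8.
\]
Raising $[ijk]$ to the $q$-th power adds $1$ to each index modulo $6$. So the entries of $w(x)$ are the conjugates $[024],[135]$ of the first coordinate of $v(x)$, the conjugates $[124],[034],[025]$ of the second, and the conjugates $[125],[134],[035]$ of the third. It follows that the vectors $v(x)$ and the vectors $w(x)$ satisfy the same $\F_q$-linear relations.

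\begin{prop}\label{four}
The set $\cV$ has $\frac{q^6-1}{q-1}$ points, no four of which are coplanar.
\end{prop}
\begin{proof}
Let $x_0,\dots,x_3$ lie in distinct cosets of $\F_q^*$ in $K^*$. The product
\[
\prod_{j=0}^2\big(x_jx^q-x_j^qx\big)^{q^{2j}}
\]
is a $K$-linear form in the entries of $w(x)$. It vanishes at $x=x_0,x_1,x_2$ but not at $x=x_3$. By symmetry, $w(x_0),\dots,w(x_3)$ are linearly independent, and hence so are $v(x_0),\dots,v(x_3)$. Both claims follow.
\end{proof}

It remains to check (b) and (c).

\begin{prop}\label{five}
The set $\cV$ spans $\PG(13,q)$, and some five of its points lie in a solid.
\end{prop}
\begin{proof}
A non-zero $\F_q$-linear form, evaluated at $v(x)$, is a non-trivial $K$-linear combination of the $2+6+6$ conjugates of the coordinates. These are distinct monomials $[ijk]$ in $x$, of degree less than $q^6$. So the form does not vanish for all $x\in K$, and $\cV$ spans.

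Fix $\alpha\in K\setminus\F_q$. Then $v(\lambda+\mu\alpha)$ is a homogeneous cubic in $(\lambda,\mu)\in\F_q^2$, so its values give $q+1$ points of $\cV$ in a solid. This suffices for $q\ge4$.

For $q=2,3$ we exhibit a relation among five vectors $w(x)$. Given distinct $\alpha,\beta\in\F_{q^3}\setminus\F_q$, let $c$ be the minimal polynomial of $\alpha$ over $\F_q$, and put
\[
h(s)=\bigotimes_{j=0}^2\big(s-\alpha^{q^{2j}},\,s-\beta^{q^{2j}}\big).
\]
The entries of $h$ are monic cubics in $s$. Let $N(x)=x^{1+q^2+q^4}$, so that $N(s-\alpha)=c(s)$ for $s\in\F_{q^2}$. For such $s$,
\begin{equation}\label{wh}
x_s^{q-1}=\frac{s-\beta}{s-\alpha}\quad\text{implies}\quad w(x_s)=\frac{N(x_s)}{c(s)}\,h(s).
\end{equation}
The ratios on the left differ from each other and from $1$. So the points $\langle v(x_s)\rangle$ differ from each other and from $\langle v(1)\rangle$.

If $q=2$, take $c=X^3+X+1$, let $\beta$ be a root of $X^3+X^2+1$, and put $x_s=(s-\beta)/(s-\alpha)$ for $s\in\F_4$. Then $N(s-\beta)=s^3+s^2+1=c(s)^2$, so \eqref{wh} gives $w(x_s)=h(s)$. The relation is $\sum_{s\in\F_4}h(s)=(1,\dots,1)=w(1)$.

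If $q=3$, take $c=X^3+X^2+X-1$ and $\beta=\alpha^9$, and put $x_s=(s-\alpha)^4$ for the five $s\in\F_9$ with $s^5=s$. For these $s$ we have $c(s)=\pm1$ and $N(x_s)=c(s)^4=1$, so \eqref{wh} gives $w(x_s)=\pm h(s)$. The relation is $\sum_{s^4=1}h(s)=h(0)$.
\end{proof}

This proves Theorem~\ref{main} iv).

\begin{theorem}\label{th4}
For every $q$, the transitive set $\cV$ is a $(3,2)$-set of $\PG(13,q)$ of size $\frac{q^6-1}{q-1}$.
\end{theorem}

\section{Conclusion}

Theorems~\ref{th1}, \ref{th2}, \ref{th3} and \ref{th4} make up Theorem~\ref{main}. In dimensions five and six, each intersection bound holds because its failure would force seven intersections where Proposition~\ref{six} allows only six:
\begin{enumerate}
\item[1)] seven points of $\cX$ in a $4$-dimensional subspace give $1+1+1+1+1+1+1$;
\item[2)] five points of $\cX$ in a solid give $2+2+1+1+1$;
\item[3)] a tangent plane and three further points of $\cX$ in a $4$-dimensional subspace give $4+1+1+1$.
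\end{enumerate}
These three arguments work for every $q$. The hypothesis $q\ge4$ is needed only for properties (b) and (c).

\begin{thebibliography}{9}

\bibitem{B} R. Blache, A. Couvreur, E. Hallouin, D. Madore, J. Nardi, M. Rambaud, H. Randriam, Anticanonical codes from del Pezzo surfaces with Picard rank one, arXiv:1903.09397.

\bibitem{DL} Z. Dvir, S. Lovett, Subspace evasive sets, {\em Proceedings of STOC 2012}; arXiv:1110.5696.

\bibitem{FKLS} T. Feng, M. Kiermaier, P. Lin, K.-U. Schmidt, Linear codes associated with the Desarguesian ovoids in $Q^+(7,q)$, arXiv:2208.12919.

\bibitem{F} W. Fulton, {\em Algebraic Curves: An Introduction to Algebraic Geometry}, Benjamin, New York, 1969.

\bibitem{GP} L. Giuzzi, V. Pepe, Families of twisted tensor product codes, arXiv:1107.1066.

\bibitem{Pa} F. Pavese, $(r,s)$-sets from Desarguesian ovoids, arXiv:2605.22289.

\bibitem{ST} B. Sudakov, I. Tomon, Evasive sets, covering by subspaces, and point-hyperplane incidences, arXiv:2207.13077.

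\bibitem{Z} M. Zarzar, Error-correcting codes on low rank surfaces, {\em Finite Fields Appl.} 13 (2007), 727--737.

\end{thebibliography}

\end{document}
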